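# Counting and scaling laws for squeezed Efimov trimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three particles with resonant short-range forces can have infinitely many bound states in three dimensions, but this Efimov series is absent in two dimensions and in one. The passage between these limits has been followed numerically, often with the trap replaced by a periodic coordinate or a non-integer dimension. We treat it analytically for two identical bosons and a third particle, with a finite-range attraction and an actual deformed harmonic trap. We prove that any squeezing leaves finitely many trimers, and we determine their number up to a bounded remainder, uniformly in the trap shape. Apart from isolated mass ratios, all high levels of a single Efimov series follow one universal function of scattering length and confinement. We obtain its weak-squeezing expansion and a closed-form condition for a trimer to survive. Without the trap, the method proves Efimov's geometric law for local finite-range potentials.

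---

***Introduction.*** The Efimov effect [1] is a clear example of universality in few-body physics. At a two-body resonance in three dimensions (3D), trimers form an infinite geometric series whose ratio depends only on the masses. Its first members have been observed in cold atoms, including Li–Cs mixtures [2]. No such series exists for bosons in 2D or 1D [3], so a trap that squeezes the system should destroy it.

Sandoval *et al.* [4] followed this process numerically for a mass-imbalanced system. They replaced the trap by a compact dimension calibrated on the dimer, and saw five levels tend to collapse onto one curve after rescaling. Levinsen, Massignan and Parish [5] computed the spectrum of three identical bosons in a harmonic quasi-2D trap. Much later work represents the trap by a non-integer dimension [6]. That method has also been used to predict a new infinite series at a finite squeezing [7].

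Rigorous results concern free space. For ordinary potentials, the number of levels below $-\kappa^2$ is known up to an error $o(|\ln\kappa|)$ [8]. The geometric law has been proved for zero-range models [9] and in the Born–Oppenheimer approximation [10]. For ordinary potentials it has long been expected, together with a universal zero-range limit [11], but the existing proofs of the Efimov effect do not give it [10].

Here we prove the counting law, the geometric law and the universality of the squeezed spectrum for the trapped Hamiltonian posed in Ref. [4].

***Method.*** Two identical bosons $A$ interact with a particle $B$ but not with each other. We set $\hbar=2\mu=r_0=1$, where $\mu$ is the $AB$ reduced mass and $r_0$ is the range. Let $\mathbf r_1,\mathbf r_2$ be the two $AB$ separations and $c=m_A/(m_A+m_B)$. The Jacobi vectors are $\mathbf r=\mathbf r_1$ and $\boldsymbol\rho=(\mathbf r_2-c\,\mathbf r_1)/\sqrt{1-c^2}$, and $R^2=r^2+\rho^2$.

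All particles feel the same trap frequencies $0\le\omega_x\le\omega_y$, so the center of mass separates:

$$H=-\nabla^2-g(V_1+V_2)+W,\qquad W=\tfrac14\omega_x^2(r_x^2+\rho_x^2)+\tfrac14\omega_y^2(r_y^2+\rho_y^2). \tag{1}$$

Here $V_i=V(r_i)$, and $H$ acts on functions symmetric in the two bosons. The trap lengths are $b_{x,y}=\sqrt{2/\omega_{x,y}}$.

We assume that $0\le V(r)\le Ce^{-r}$ and that $V$ is at its first resonance. This means that $(-\nabla^2-V)\varphi=0$ has a positive radial solution with $r\varphi\to1$. The Gaussian of Ref. [4] is an example. We write

$$g=1+\frac{4\pi}{aI},\qquad I=\int V\varphi^2,\qquad \frac1\ell=\frac1{b_y}+\frac1{|a|}. \tag{2}$$

Near resonance $a$ is the 3D scattering length, up to a relative error $O(1/a)$. The free resonant operator, with $g=1$ and $W=0$, is denoted $H_*$.

Let $-s_j^2$ be the negative eigenvalues of the zero-range hyperangular problem [1,12], and let $S=\sum_js_j$, counted with multiplicity. At zero angular momentum there is exactly one, given by

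$$s\cosh\frac{\pi s}{2}=\frac{2\sinh(s\gamma)}{\sin2\gamma},\qquad\gamma=\arcsin c. \tag{3}$$

A second eigenvalue first reaches zero at $m_A/m_B\approx38.6$ [13]. We call smaller mass ratios the *single-channel range*, and there $S=s$. For $m_B/m_A=6/133$, $s\approx1.99$.

The main step of the proofs is to divide the wave function by

$$J=\sqrt{\varphi(r_1)^2+\varphi(r_2)^2}. \tag{4}$$

This replaces both resonant potentials, exactly, by a remainder bounded by $C/(1+R)^2$. Weighted forms have been used before to describe point interactions [14]. We combine Eq. (4) with the hyperspherical expansion [12], geometric localization [15] and weighted Fredholm theory on a cylinder [16]. The proofs are in the Supplemental Material.

***Two-body properties.*** For $\omega_y>0$ the pair always binds. If $E_2$ is its binding energy, the three-body continuum starts at

$$E_{\rm th}=\omega_x+\omega_y-E_2 .$$

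Let $\ell\to\infty$ with $(\ell/a,\ell^2\omega_x,\ell^2\omega_y)\to(\xi,\nu_x,\nu_y)$. Then $\ell^2E_2$ tends to the positive root $\zeta_0$ of

$$F(\zeta)=\xi+\int_0^\infty\frac{d\tau}{\sqrt{4\pi\tau^3}}\left[e^{-\zeta\tau}\prod_{i=x,y}\sqrt{\frac{2\nu_i\tau}{1-e^{-2\nu_i\tau}}}-1\right]. \tag{5}$$

If there is no root, which happens only for $\nu_y=0$ and $\xi\le0$, we set $\zeta_0=0$. Equation (5) is the known zero-range result [17].

***Spectral flow from 3D to 2D.*** Let $N$ be the number of trimers below $E_{\rm th}$.

**Theorem 1 (number of trimers).** *For every mass ratio:*

*(a) $N$ is finite whenever $g>0$ and $\omega_y>0$.*

*(b) Fix $K\ge0$. There are constants $C$ and $\ell_0$, depending only on $V$, the masses and $K$, such that*

$$\left|N-\frac S\pi\ln\ell\right|\le C \tag{6}$$

*whenever $\ell_0\le\ell<\infty$ and $b_y/a\ge-K$.*

Part (b) covers positive scattering lengths, the resonance, and negative $a$ with $|a|\ge b_y/K$. Part (a) shows that, for the Hamiltonian (1), no finite squeezing produces an infinite series of the kind predicted in Ref. [7].

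**Theorem 2 (geometric law).** *For every mass ratio, let $-\kappa_n^2$ be the negative eigenvalues of $H_*$ with zero angular momentum, in increasing order. Then $\kappa_ne^{n\pi/s}$ converges to a positive limit. In particular, $\kappa_n^2/\kappa_{n+1}^2\to e^{2\pi/s}$.*

In the single-channel range $H_*$ has only finitely many other negative eigenvalues. We can therefore number the ordered levels $E_n(1/a,\omega_x,\omega_y)$ of $H$ so that $E_n(0,0,0)=-\kappa_n^2$ for large $n$. A level that has left the discrete spectrum is assigned the value $E_{\rm th}$.

**Theorem 3 (universal flow).** *For each $V$ there is a set of exceptional mass ratios with no accumulation point in the single-channel range. For every other mass ratio in that range,*

$$\lim_{n\to\infty}\kappa_n^{-2}\,E_n(\kappa_n\xi,\ \kappa_n^2\nu_x,\ \kappa_n^2\nu_y)=\mathcal E(\xi,\nu_x,\nu_y), \tag{7}$$

*uniformly for $(\xi,\nu_x,\nu_y)$ in bounded sets. The function $\mathcal E$ is continuous and does not depend on $V$.*

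The exceptional masses are those at which $H_*$ has a zero-energy solution decaying faster than the Efimov wave.

Equation (7) is the exact form of the collapse suggested in Ref. [4]. It holds for both signs of $a$ and all the way to the continuum. Multiplying $a$, $b_x$ and $b_y$ by $e^{\pi/s}$ asymptotically maps level $n$ to level $n+1$, and the potential enters only through $\kappa_n$.

***Squeezing down to 1D.*** The constant in Eq. (6) does not depend on $\omega_x$. Raising $\omega_x$ from $0$ to $\omega_y$ turns a pancake into a tube, yet changes $N$ by at most $2C$, however many trimers are present. The first squeezed direction therefore removes the Efimov series, and the second changes only a bounded number of states. This is consistent with the contrast between the two stages found in Ref. [4]. Theorem 3 covers both stages, as well as the direct route $\omega_x=\omega_y$.

***Experimental implications.*** In the single-channel range, Theorems 1(b) and 2 show that trimer $n$ is bound if $\kappa_n\ell$ exceeds a constant and unbound if it is below a smaller one. At resonance there is an explicit criterion.

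**Corollary.** *Under the assumptions of Theorem 3, let $\bar\nu^2=(\nu_x^2+\nu_y^2)/3>0$. Then $\mathcal E(0,\nu_x,\nu_y)\le\mathcal E_0$, where $\mathcal E_0$ is the unique solution of*

$$\operatorname{Im}\ln\Gamma\!\left(\frac{1+is-\mathcal E_0/\bar\nu}{2}\right)=-\frac s2\ln(2\bar\nu), \tag{8}$$

*with $\ln\Gamma$ continued analytically from the positive axis. For weak squeezing,*

$$\mathcal E(0,\nu_x,\nu_y)=-1+\frac{1+s^2}{18}(\nu_x^2+\nu_y^2)+O(\nu_y^4). \tag{9}$$

Equation (8) is the known quantization condition for an isotropic trap [18], which here becomes a bound for every trap shape. With $\bar\omega=\kappa_n^2\bar\nu$ and the scaled threshold $\sigma=\nu_x+\nu_y-\zeta_0$, a high-lying trimer survives if

$$\frac{\kappa_n^2}{2\bar\omega}>\exp\left[\frac2s\operatorname{Im}\ln\Gamma\!\left(\frac{1+is-\sigma/\bar\nu}{2}\right)\right]. \tag{10}$$

The right side depends only on $s$ and $\omega_x/\omega_y$.

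By Eq. (9), the relative level shift starts as $\frac29(1+s^2)[(\kappa_nb_x)^{-4}+(\kappa_nb_y)^{-4}]$. Periodic boundary conditions at fixed interaction give exponentially small shifts instead [19], so a trap and a compact dimension already differ at weak squeezing.

***Outlook.*** The results have some limits. We have not located the exceptional masses, so Theorem 3 is not certified at any one prescribed ratio such as $6/133$. Theorems 1 and 2 have no such exception. The constant in Eq. (6) is not explicit, and we have not proved its uniformity as $b_y/a\to-\infty$. An $AA$ interaction and unequal trap frequencies are not treated. The latter may matter qualitatively, since an infinite series is predicted when only one species is confined [20].

---

# Supplemental Material

Constants $C$ may change from line to line, and $\asymp$ means equality up to bounded positive factors. The *index* of a quadratic form is the largest dimension of a subspace on which it is negative.

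## I. Squeezed dimer

Let

$$h=-\nabla^2+\tfrac14(\omega_x^2x^2+\omega_y^2y^2)-\tfrac12(\omega_x+\omega_y)$$

on $\mathbb R^3$. Its spectrum is $[0,\infty)$, and $G=\exp[-(\omega_xx^2+\omega_yy^2)/4]$ solves $hG=0$.

If $\omega_y>0$, take trial functions equal to $G$ times a function of the untrapped coordinates. This reduces $h-gV$ to an attractive problem in one or two dimensions, which always binds. So there is a simple, even, normalized ground state $\psi_2$ at $-E_2$, separated from the rest of the spectrum by a gap $\Delta>0$.

For each Cartesian coordinate $x$, the function $x\psi_2$ is orthogonal to $\psi_2$, and $\langle x\psi_2,(h-gV+E_2)x\psi_2\rangle=1$. Hence

$$\langle\psi_2,r^2\psi_2\rangle\le3/\Delta. \tag{S1}$$

**Lemma 1.** *Let $\ell\to\infty$ be any lengths with $(\ell/a,\ell^2\omega_x,\ell^2\omega_y)\to(\xi,\nu_x,\nu_y)$. Then $\ell^2E_2\to\zeta_0$, and the rest of the spectrum of $h-gV$ lies above $-o(\ell^{-2})$.*

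*Proof.* In units of $\ell$, the heat kernel of $h$ is the product over the three directions of the Mehler kernels

$$\sqrt{\frac{\nu}{2\pi(1-e^{-2\nu\tau})}}\exp\Big\{-\frac\nu8\Big[(x-x')^2\coth\frac{\nu\tau}2+(x+x')^2\tanh\frac{\nu\tau}2\Big]\Big\}.$$

Multiply by $e^{-\zeta\tau}$, with $\zeta>0$ fixed, and subtract the free heat kernel. The difference is at most $C\tau^{-1/2}(1+r^2+r'^2)$ for $\tau\le1$ and $C\tau^{-3/2}$ for $\tau\ge1$. Integrating over $\tau$ gives

$$(h+\zeta\ell^{-2})^{-1}(\mathbf r,\mathbf r')=\frac1{4\pi|\mathbf r-\mathbf r'|}+\frac1\ell\,\mathcal G(\mathbf r/\ell,\mathbf r'/\ell).$$

The function $\mathcal G$ grows at most quadratically and is continuous in its arguments and parameters. Also $4\pi\mathcal G(0,0)\to F(\zeta)-\xi$.

The compact operator $V^{1/2}(-\nabla^2)^{-1}V^{1/2}$ has a positive kernel. Its largest eigenvalue is therefore simple and equals $1$, with eigenvector $V^{1/2}\varphi$. By first-order perturbation theory, the largest eigenvalue of $gV^{1/2}(h+\zeta\ell^{-2})^{-1}V^{1/2}$ is

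$$1+\frac{4\pi F(\zeta)}{I\ell}+o(1/\ell),$$

and all others stay below $1$. Since $F$ is strictly decreasing, the Birman–Schwinger principle gives both claims. ∎

In Theorem 1(b) the scaled parameters lie in a compact set on which $\nu_y>0$ or $\xi>0$, so $\zeta_0>0$ there. Hence, for large $\ell$,

$$E_2\asymp\Delta\asymp\ell^{-2}. \tag{S2}$$

## II. Squeezed trimer

### A. Removing the resonant potentials

Since $(r\varphi)''=-Vr\varphi$, the function $r\varphi$ increases to $1$, and both $1-r\varphi$ and $(r\varphi)'$ are $O(e^{-r})$. Also $\varphi\asymp(1+r)^{-1}$, and $1/\varphi$ is Lipschitz.

Write $\varphi(r_1)=J\cos\Theta$ and $\varphi(r_2)=J\sin\Theta$. Apply $\nabla^2$ to $J^2$, and use $\sum_i|\nabla\varphi(r_i)|^2=|\nabla J|^2+J^2|\nabla\Theta|^2$. This gives

$$U\equiv\frac{H_*J}{J}=-|\nabla\Theta|^2-V_1\sin^2\Theta-V_2\cos^2\Theta.$$

The angle $\Theta$ is the polar angle of the Lipschitz vector $(1/\varphi(r_2),1/\varphi(r_1))$, whose length is $\asymp1+R$. Hence $|U|\le C(1+R)^{-2}$. For $\psi=Jf$,

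$$\langle\psi,H_*\psi\rangle=\int J^2\big(|\nabla f|^2+U|f|^2\big). \tag{S3}$$

Now put $t=\ln R$, $f=u(t,\Omega)/R$ and $w_t(\Omega)=R^2J^2$, with $\Omega\in S^5$. Primes denote $\partial_t$. Define

$$\begin{aligned}
(u,v)_t&=\int w_t\,\bar uv\,d\Omega, & U_t&=1+R^2U+\partial_t\ln w_t,\\
\Lambda_t(u,v)&=(\nabla_\Omega u,\nabla_\Omega v)_t+(u,U_tv)_t,\quad & q_t(u,v)&=(u',v')_t+\Lambda_t(u,v).
\end{aligned}$$

One integration by parts in $t$ gives

$$\langle\psi,H_*\psi\rangle=q(u,u)\equiv\int q_t(u,u)\,dt,\qquad\|\psi\|^2=\int e^{2t}(u,u)_t\,dt. \tag{S4}$$

The function $U_t$ is bounded, and $U_t\ge\frac12$ for sufficiently negative $t$. We use the norms

$$\|u\|_{1,t}^2=(u,u)_t+(\nabla_\Omega u,\nabla_\Omega u)_t,\qquad|u|_t^2=\|u\|_{1,t}^2+(u',u')_t.$$

Replacing $\varphi$ by $1/r$ and $V$ by $0$ defines $J_\infty$, $\Theta_\infty$, $w_\infty$, $U_\infty$ and $\Lambda_\infty$. Let $\epsilon=e^{-r_1/2}+e^{-r_2/2}$. For $t\ge0$ the estimates on $\varphi$ give

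$$0\le1-\frac{w_t}{w_\infty}\le C\epsilon,\qquad|\partial_t\ln w_t|+|U_t-U_\infty|\le C\epsilon,\qquad\int w_\infty\epsilon\,d\Omega\le Ce^{-t}. \tag{S5}$$

The last bound holds because $w_\infty$ has an inverse-square singularity on a set of codimension three.

**Lemma 2.** *Let $1\le d\le d'$. For $f$ on $\mathbb R^3$, let $f_d$ be its mean on the sphere $r=d$, and let $\mathcal D=\int_{r<d'}\varphi^2|\nabla f|^2$. Then*

$$\int_{r<d}\Big(e^{-r}+\frac{\varphi^2}d\Big)|f-f_d|^2\le Cd\,\mathcal D,\qquad|f_d|^2\le Cd'\mathcal D+\frac C{d'}\int_{r<d'}\varphi^2|f|^2.$$

*Proof.* For $r\ge1$ we have $r^2\varphi^2\asymp1$, so Cauchy–Schwarz gives $|f_r-f_d|^2\le C|r-d|\mathcal D$. The weight on the left has bounded integral, which settles the spherical means. The Poincaré inequality on each sphere controls $f-f_r$, because $r^2(e^{-r}+\varphi^2/d)\le Cd\varphi^2$. The ordinary Poincaré inequality handles $r<1$. For the second bound, apply the first with $d=d'$, and then compare $f_{d'}$ with $f_d$. ∎

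On $S^5$ near $r_1=0$, use the coordinates $(\mathbf r,\hat{\boldsymbol\rho})$, in which $w_t\,d\Omega\asymp R^{-1}\varphi^2d^3r\,d\hat{\boldsymbol\rho}$. For $1/R\le\eta\le\eta_0$, with $\eta_0$ a small constant, Lemma 2 with $d=\eta R$ gives

$$(u,R^2V_iu)_t\le CR\big[\eta\|u\|_{1,t}^2+\eta^{-1}(u,u)_t\big],\qquad\int_{r_i<\eta R}w_t|u|^2d\Omega\le C\eta\|u\|_{1,t}^2. \tag{S6}$$

We need three consequences. In them $\ell=e^L$ is any large length with $|1/a|\le C/\ell$ and $\omega_y\le C/\ell^2$.

*Compactness.* Suppose $t_k\to\infty$ and $\|u_k\|_{1,t_k}$ is bounded. Then $w_{t_k}^{1/2}u_k$ has a subsequence converging in $L^2$. Indeed, Rellich's theorem applies away from $r_i=0$, and Eq. (S6) controls the rest. The same holds at $t=\infty$, and on $t$-intervals of bounded length when $\int|u_k|_t^2dt$ is bounded.

*Perturbations.* Let $p_t(u,v)=(u,R^2Pv)_t$, where $P$ is $H-H_*$ plus any function bounded by $C\ell^{-2}$. For $R\le C\ell$,

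$$|p_t(u,v)|\le Ce^{t-L}|u|_t|v|_t. \tag{S7}$$

*Local energy bound.* Apply Lemma 2 at fixed $\boldsymbol\rho$, with $d$ a small multiple of $\ell$. With Eq. (S3) and $W\ge0$, this gives

$$\langle\psi,H\psi\rangle\ge\tfrac12\|J\nabla f\|^2-C\langle\psi,(R^{-2}+\ell^{-2})\psi\rangle. \tag{S8}$$

For a real cutoff $\chi$ we also have

$$\langle\chi\psi,H\chi\psi\rangle=\operatorname{Re}\langle\chi^2\psi,H\psi\rangle+\|\psi\nabla\chi\|^2. \tag{S9}$$

Together these bound $J\nabla f$, away from $R=0$, in terms of $\|\psi\|$ and $\|H\psi\|$.

### B. Hyperangular channels

Consider $\Lambda_\infty$ on the exchange-symmetric functions with $\|u\|_{1,\infty}<\infty$. By compactness its spectrum is discrete. Let $\Phi_j$ be real orthonormal eigenfunctions for the eigenvalues $-s_j^2\le0$, and let $\lambda_+$ be the smallest positive eigenvalue.

We first identify these with the usual Efimov channels. The function $\Psi=w_\infty^{1/2}\Phi_j$ lies in $L^2(S^5)$. It satisfies $(-\nabla_\Omega^2+4+s_j^2)\Psi=0$ away from the two 2-spheres $r_i=0$. The left side is thus an $H^{-2}$ distribution supported in codimension three, so it contains no normal derivatives of $\delta$. The eigenspace is finite-dimensional and rotation invariant, so the coefficient of $\delta$ is a finite sum of spherical harmonics.

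Inverting the operator, $\Psi$ is a finite sum of terms $Y_{lm}(\hat{\boldsymbol\rho})F_l(\vartheta)/\sin\vartheta$ and their exchange images. Here $\sin\vartheta=r/R$, and $F_l$ is smooth up to $\vartheta=0$. In particular, **$\Phi_j$ is Lipschitz**.

The weak eigenvalue equation holds across $r_i=0$ exactly when the flux through that set vanishes. This is the Bethe–Peierls condition $\partial_\vartheta(\Psi\sin\vartheta)=0$ at $\vartheta=0$. For $l=0$ the component is $\sinh[s(\pi/2-\vartheta)]/\sin2\vartheta$, and the condition is Eq. (3). Dividing its right side by its left gives a function that decreases strictly from $2\gamma/\sin2\gamma>1$ to $0$. So the root is unique and positive.

For large $t$, decompose $u=\sum_j\alpha_j(t)\Phi_j+u^\perp$ with $(\Phi_j,u^\perp)_t=0$. Decompose $v$ likewise, with coefficients $\beta_j$.

**Lemma 3.** *For large $t$, $|u|_t^2\asymp\sum_j(|\alpha_j|^2+|\alpha_j'|^2)+|u^\perp|_t^2$, and*

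$$q_t(u,v)=\sum_j\big(\bar\alpha_j'\beta_j'-s_j^2\bar\alpha_j\beta_j\big)+q_t(u^\perp,v^\perp)+O\big(e^{-t/2}|u|_t|v|_t\big). \tag{S10}$$

*For each $\lambda<\lambda_+$ and large $t$,*

$$q_t(u^\perp,u^\perp)-\lambda(u^\perp,u^\perp)_t\ge C^{-1}|u^\perp|_t^2. \tag{S11}$$

*Proof.* Given $v$ on $S^5$, define $\tilde v$ as follows. It equals $v$ where both $r_i>2$. Where some $r_i<1$, it equals the average of $v$ over geodesic balls of radius $1/R$. In between, we interpolate with a cutoff.

In the tubes $r_i<4$ we have $w_t\asymp R^2$, while the average of $w_\infty$ over any such ball is at most $CR^2$. Jensen's and Poincaré's inequalities therefore give $\|\tilde v\|_{1,\infty}\le C\|v\|_{1,t}$.

Subtract the identity $\Lambda_\infty(\Phi_j,\tilde v)+s_j^2(\Phi_j,\tilde v)_\infty=0$ from the corresponding expression for $v$ at finite $t$. Since $\Phi_j$ and its gradient are bounded, Eq. (S5) and Cauchy–Schwarz give

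$$|\Lambda_t(\Phi_j,v)+s_j^2(\Phi_j,v)_t|\le C\Big(\int w_\infty\epsilon\,d\Omega\Big)^{1/2}\|v\|_{1,t}\le Ce^{-t/2}\|v\|_{1,t}.$$

Equation (S5) also gives $(\Phi_j,\Phi_k)_t=\delta_{jk}+O(e^{-t})$. Differentiating the orthogonality condition gives

$$(\Phi_j,\partial_tu^\perp)_t=-\int(\partial_tw_t)\Phi_ju^\perp d\Omega=O(e^{-t/2}|u|_t).$$

These three estimates prove the norm equivalence and Eq. (S10).

Suppose normalized functions $u_k^\perp$ at $t_k\to\infty$ had $\Lambda_{t_k}(u_k^\perp,u_k^\perp)\le\lambda'<\lambda_+$. By compactness and weak lower semicontinuity, a limit would be normalized, be orthogonal to all $\Phi_j$, and have $\Lambda_\infty\le\lambda'$. This is impossible. Taking $\lambda<\lambda'<\lambda_+$ and using that $U_t$ is bounded gives Eq. (S11). ∎

### C. Counting the trimers: proof of Theorem 1

For $D\ge1$, choose a partition $\chi_0^2+\chi_1^2+\chi_2^2=1$ as follows. The function $\chi_0$ depends only on $R/D$ and is supported in $R<2D$. The functions $\chi_1,\chi_2$ are supported in $R>D$ and depend only on $\Omega$ for $R>2D$. On the support of $\chi_1$ we require $r_2\ge r_1/2$, and $\chi_2$ is its exchange image.

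With $Y=\sum_i|\nabla\chi_i|^2$, Eq. (S9) gives $H=\sum_i\chi_i(H-Y)\chi_i$. So $N$ is at most the sum of the indices of $H-E_{\rm th}-Y$ on the three regions.

*Outer regions.* The angular gradients of the $\chi_i$ vanish unless $r_1\asymp r_2\asymp R$. On the support of $\chi_1$, therefore,

$$Y+gV_2\le Y_1\equiv C\,\frac{D^2+r^2}{(D^2+R^2)^2}\le\frac C{D^2}.$$

Choose $D$ so that $2Y_1\le\Delta$. In case (b), Eq. (S2) allows $D=M\ell$ with $M$ fixed.

We must bound the index of $(h-gV+E_2)_{\mathbf r}+h_{\boldsymbol\rho}-Y_1$. Let $\Pi$ project on $\psi_2(\mathbf r)$. Then $Y_1\le2\Pi Y_1\Pi+2\Pi^\perp Y_1\Pi^\perp$, and the $\Pi^\perp$ part of the operator is nonnegative. By Eq. (S1), in units where $D=1$, the $\Pi$ part is bounded below by $h-C_1(1+\rho^2)^{-2}$. On functions $Gf$ this has the form

$$\int G^2\big[|\nabla f|^2-C_1(1+\rho^2)^{-2}|f|^2\big].$$

Along each ray $G$ is nonincreasing. So for $\rho>d$,

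$$G^2(\rho)|f(\rho)-f(d)|^2\le\frac1d\int_d^\infty G^2|\partial_\rho f|^2\rho^2d\rho,$$

and consequently

$$\int_{\rho>d}\frac{G^2|f|^2}{\rho^4}\le\frac2{d^2}\int_{\rho>d}G^2|\nabla f|^2+\frac2d\int_{S^2}|f(d\hat{\boldsymbol\rho})|^2.$$

Take $d^2>2C_1$. What remains is a form on the ball $\rho<d$ whose negative terms are compact relative to $H^1$. Its index is finite. In case (b) the index is uniformly bounded, because $\omega_yD^2\le C$ and hence $G\asymp1$ on the ball.

The region $R<2D$ is bounded, so it also has finite index. This proves (a).

*Inner region.* Here the form is $\int(q_t+p_t)dt$. Fix a large $t_0$, and drop continuity at $t_0$ and at $L-t_0$. This can only raise the index. There are three pieces.

1. On $t<t_0$, $q$ is a fixed coercive form plus a compact one, and $p_t$ is small by Eq. (S7). The index is bounded.

2. On $L-t_0<t<\ln2D$, Eq. (S6) with small $\eta$ bounds the form below by $\int[\frac12|u|_t^2-C(u,u)_t]dt$. Normalized vectors on which this is negative are precompact, jointly over all large $L$. The index is again bounded.

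3. On $t_0<t<L-t_0$, put $\varepsilon(t)=C(e^{-t/2}+e^{t-L})$, which is small there. By Lemma 3 and Eq. (S7), the form is at least a nonnegative form in $u^\perp$ plus $\sum_jQ_j^-$, where

$$Q_j^\pm=\int\big[(1\pm\varepsilon)|\alpha_j'|^2-(s_j^2\mp\varepsilon)|\alpha_j|^2\big]dt.$$

Conversely, on trial functions $\sum_j\alpha_j\Phi_j$ supported in the third interval, $H-E_{\rm th}$ is at most $\sum_jQ_j^+$.

If $s_j>0$, the Prüfer phase of $Q_j^\pm$ has derivative $s_j+O(\varepsilon)$, and $\int\varepsilon\,dt\le C$. The index is then $s_jL/\pi+O(1)$ for either Dirichlet or Neumann conditions. If $s_j=0$, Bargmann's bound on each half of the interval gives $O(1)$, since $\varepsilon$ decays exponentially away from the ends. Summing over $j$ proves (b). ∎

The same argument applies to $H_*+\kappa^2$ with $\ell=1/\kappa$. The region $R>M\ell$ is now positive by Eq. (S3), so a radial partition suffices and angular momentum is preserved. Thus

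$$\#\{n:\kappa_n>\kappa\}=\frac s\pi\ln\frac1\kappa+O(1). \tag{S12}$$

In the single-channel range, it also shows that all nonzero angular momenta together contribute finitely many levels.

### D. Zero-energy solutions

From now on there is one channel, $\Phi$. Either the masses are in the single-channel range, or we restrict to rotation-invariant functions. Fix $0<\delta<\min(\frac14,\sqrt{\lambda_+})$, and define spaces $X_{\pm\delta}$ by

$$\|u\|_{\pm\delta}^2=\int(1+e^t)^{\pm2\delta}|u|_t^2\,dt.$$

The maps $\mathcal L_\pm u=q(\cdot,u)$ are bounded from $X_{\pm\delta}$ to the dual of $X_{\mp\delta}$, and they are adjoint to each other. Let $Z=\ker\mathcal L_+$.

**Lemma 4.** *Both maps have closed range, and $Z$ is finite-dimensional. Moreover, $\ker\mathcal L_-=Z\oplus\mathbb Cu_0$, where for some real $\theta$ and large $t$,*

$$u_0=\sin(st+\theta)\,\Phi+(\text{an element of }X_\delta). \tag{S13}$$

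*Proof. Closed range.* First let $u\in X_\delta$ be supported in $t>t_1$, with $t_1$ large. For real $k$, $|(k+i\delta)^2-s^2|\ge C^{-1}(1+k^2)$. By Fourier transformation and Eq. (S10), test functions $\beta\Phi$, cut off below $t_1$, therefore control $\|\alpha\Phi\|_\delta$.

For any weight with $|m'|\le\delta m$, Eq. (S11) gives

$$\operatorname{Re}q(m^2u^\perp,u^\perp)=q(mu^\perp,mu^\perp)-\int m'^2(u^\perp,u^\perp)_t\,dt\ge C^{-1}\!\int m^2|u^\perp|_t^2dt. \tag{S14}$$

With $m=e^{\delta t}$, the two tests give $\|u\|_\delta\le C\|\mathcal L_+u\|+Ce^{-t_1/2}\|u\|_\delta$. The last term can be absorbed.

For general $u$, insert a cutoff at $t_1$ and estimate the inner part by Eq. (S9). For some finite $t_2$,

$$\|u\|_\delta^2\le C\|\mathcal L_+u\|^2+C\int_{|t|<t_2}(u,u)_t\,dt.$$

The last term is compact. So $\mathcal L_+$ has finite-dimensional kernel and closed range, and its adjoint has closed range too.

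*Asymptotics.* Let $\mathcal L_-u=0$. By Eq. (S10), for large $t$,

$$\alpha''+s^2\alpha=j_0+j_1',\qquad|j_0|+|j_1|\le Ce^{-t/2}|u|_t.$$

Because $\delta<\frac14$, both $e^{\delta t}j_0$ and $e^{\delta t}j_1$ are square integrable. Variation of constants gives $\alpha=A_1\cos st+A_2\sin st$, up to a remainder of finite $X_\delta$ norm.

Next test the equation with $m^2u^\perp$, where $m=\min(e^{\delta t},e^{\delta(2k-t)})$ is cut off below $t_1$. Equation (S14) gives a bound independent of $k$. Hence $u^\perp\in X_\delta$.

*Dimension.* For two solutions, $q(\chi u,v)-q(u,\chi v)=0$. Moving the cutoff $\chi$ to infinity shows that their sinusoidal parts have zero Wronskian. The vectors $(A_1,A_2)$ therefore span at most a line. This line is real because the equation is real.

Suppose all of them vanished, so that $\ker\mathcal L_-=Z$. Let $v$ be $\cos(st)\Phi$, cut off to large $t$. By Eq. (S10), $q(\cdot,v)$ extends to a bounded functional on $X_{-\delta}$, and it annihilates $Z$. By the closed range theorem it equals $\mathcal L_+v_1$ for some $v_1\in X_\delta$. Then $v-v_1$ is a solution with $A_1=1$, a contradiction. ∎

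**Lemma 5.** *The mass ratios with $Z\ne0$ have no accumulation point in the single-channel range.*

*Proof.* Use $(\mathbf r_1,\mathbf r_2)$ as coordinates. Then $J$ and $\Theta$ do not depend on $c$, and

$$|\nabla f|^2=|\nabla_1f|^2+|\nabla_2f|^2+2c\operatorname{Re}\nabla_1\bar f\cdot\nabla_2f.$$

Up to a constant Jacobian, the form (S3) is thus affine in $c$. As spaces of functions $f$, the $X_{\pm\delta}$ do not depend on $c$.

Radial projection between the ellipsoids $R=1$ for nearby values of $c$ changes the metric, the weight ratio and $U_\infty$ uniformly little. So the eigenvalues of $\Lambda_\infty$ are continuous in $c$. At $c=0$ we have $U_\infty=0$, so the lowest eigenvalue is $0$ and is simple. The closed-range proof above also holds for $s=0$. One $\delta$ therefore works on any compact interval $[0,c_1]$ below the upper end of the single-channel range.

For an affine family of semi-Fredholm operators, the kernel dimension is constant on a punctured neighborhood of each parameter value. It is no larger there than at the center [21, Theorems IV.5.22 and IV.5.31]. It thus suffices to show that $Z=0$ at $c=0$.

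At $c=0$, $H_*$ is a sum of two independent pair Hamiltonians. Let $\psi$ correspond to an element of $Z$, and put $J_0=\varphi(r_1)\varphi(r_2)$. For cutoffs $\chi(t)$ moving to infinity, Eq. (S9) gives

$$\int J_0^2|\nabla(\chi\psi/J_0)|^2=\|\psi\nabla\chi\|^2\to0.$$

So $\psi$ is a multiple of $J_0$. But $RJ_0/J\asymp1$ at large $R$, and this is not in $X_\delta$. Hence $\psi=0$. ∎

### E. The geometric law: proof of Theorem 2

For small $z$, the Bessel function $K_{is}(z)$ is proportional to $\sin(s\ln z+\theta_s)+O(z^2)$, where $\theta_s=-s\ln2-\arg\Gamma(1+is)$. Define

$$\bar\kappa_n=\exp[(\theta-\theta_s-n\pi)/s].$$

For $\kappa=\bar\kappa_n$, a multiple $k(t)$ of $K_{is}(\kappa e^t)$ equals $\sin(st+\theta)+O(\kappa^2R^2)$. The same estimate holds for its derivative, and $k''+s^2k=\kappa^2R^2k$.

Fix a small $\eta$, and let $\chi$ fall from $1$ to $0$ on the shell $\eta<\kappa R<2\eta$. Let $\psi$ correspond to $u=\chi u_0+(1-\chi)k\Phi$. Then $\|\psi\|\asymp1/\kappa$.

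Suppose that $-\kappa^2$ is at distance at least $\varepsilon\kappa^2$ from the spectrum, with $0<\varepsilon\le1$. Let $v$ correspond to $(H_*+\kappa^2)^{-1}\psi$, whose norm is at most $\mathcal N=\|\psi\|/(\varepsilon\kappa^2)$. The local energy bound gives

$$\int_{\kappa R>\eta}|v|_t^2dt\le C(\kappa\mathcal N/\eta)^2.$$

In the identity $\|\psi\|^2=q(u,v)+\kappa^2\int e^{2t}(u,v)_tdt$, split $v=\chi v+(1-\chi)v$. Use the equation for $u_0$ on the first part, and Eq. (S10) with the equation for $k$ on the second. Three errors remain, with $o(1)$ referring to $n\to\infty$ at fixed $\eta$:

- The $\kappa^2$ term in $\kappa R<2\eta$ is at most $C\eta\kappa\mathcal N$.
- On the shell, $u_0-k\Phi$ has norm $O(\eta^2)+o(1)$ by Eq. (S13). It contributes $[C\eta+o(1)]\kappa\mathcal N$.
- The finite-$t$ corrections from Lemma 3 in $\kappa R>\eta$ contribute $o(1)\kappa\mathcal N$.

Hence $\varepsilon\le C\eta+o(1)$. Since $\eta$ is arbitrary, there is an eigenvalue $-\bar\kappa_n^2[1+o(1)]$ for every large $n$.

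These eigenvalues already account for the count (S12) up to a bounded number. So there are only finitely many others, and $\kappa_n/\bar\kappa_{n+n_0}\to1$ for some integer $n_0$. ∎

### F. The universal flow: proof of Theorem 3

By Lemma 5 we may assume $Z=0$. Take $\kappa=\kappa_n=e^{-L}$ with $n\to\infty$, and parameters with $(1/\kappa a,\omega_x/\kappa^2,\omega_y/\kappa^2)\to(\xi,\nu_x,\nu_y)$. *Scaled* quantities are measured in the length unit $1/\kappa$, with $\tau=t-L$.

*Step 1: the limit operator.* For $\psi=J_\infty f$, define

$$Q_\infty=\int J_\infty^2\big[|\nabla f|^2+(W-|\nabla\Theta_\infty|^2)|f|^2\big]-8\pi\xi\int|f(0,\boldsymbol\rho)|^2d^3\rho.$$

Here $W$ has frequencies $\nu_x,\nu_y$. The trace $f(0,\boldsymbol\rho)$ is the limit of spherical means in $\mathbf r$, which exists by the estimate in the proof of Lemma 2.

Let $H_\infty$ act on those $\psi\in L^2$ that satisfy three conditions:

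- The energy is locally finite away from $R=0$.
- On test functions of compact support away from $R=0$, $Q_\infty(\cdot,\psi)$ is represented by an $L^2$ function, which we call $H_\infty\psi$.
- For some constant $A$,

$$\int_{-\infty}^0e^{-2\delta\tau}\,\big|u-A\sin(s\tau+\theta_s)\Phi\big|_\infty^2\,d\tau<\infty. \tag{S15}$$

This operator is densely defined and does not depend on $V$. It is also symmetric. In Green's identity, the flux at $R\to0$ vanishes by Eq. (S15). The flux at infinity vanishes because the local energy bound puts $J_\infty\nabla f$ in $L^2(R>1)$.

*Step 2: the boundary condition.* Let $(\kappa^{-2}H-z)\psi$ vanish in a fixed scaled neighborhood of $R=0$. Assume that $z$ is bounded, and that this function and $\psi$ have bounded scaled norms. Put $T=L-m$ with $m$ large, and let $\chi$ fall from $1$ to $0$ on $[T,T+1]$.

By Lemma 4, $\chi u=Au_0+v$ with $\|v\|_{-\delta}\le C\|\mathcal L_-(\chi u)\|$. The functional $\mathcal L_-(\chi u)$ has two parts. One is a commutator supported on $[T,T+1]$, controlled by the local energy bound. The other is the perturbation (S7). Therefore

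$$\|v\|_{-\delta}\le C_me^{-\delta T}+Ce^{-m}\big(|A|e^{-\delta T}+\|v\|_{-\delta}\big).$$

On $[T+1,T+2]$ we have $Au_0=-v$, so Eq. (S13) gives $|A|\le Ce^{\delta T}\|v\|_{-\delta}$. Fixing $m$ large enough, we obtain

$$|A|\le C,\qquad\|v\|_{-\delta}\le Ce^{-\delta L}. \tag{S16}$$

It follows that the squared scaled norm of $\psi$ in $\kappa R<\eta$ is $O(\eta^2)$. Moreover, $sL+\theta\to\theta_s$ modulo $\pi$ by Sec. E. So every weak limit of the scaled $\psi$ satisfies Eq. (S15).

*Step 3: resolvents.* Apply Step 2 with $z=\pm i$ and a fixed scaled source vanishing near $R=0$. Along a subsequence, $\psi$ converges weakly in $L^2$, and $J\nabla f$ converges weakly on compact sets away from $R=0$. Test the equation with $J\tilde f$, where $J_\infty\tilde f$ is a test function for $Q_\infty$.

The scaled $J$ increases to $J_\infty$, so $J\nabla\tilde f\to J_\infty\nabla\tilde f$ strongly. The scaled $U$ tends to $-|\nabla\Theta_\infty|^2$ boundedly and almost everywhere on the support. Thus all terms except the one with $g-1$ converge to their counterparts in $Q_\infty$.

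For each pair, that remaining term is $-[4\pi\xi+o(1)]$ times the average of $\bar{\tilde f}f$ over the probability density $V\varphi^2/I$, integrated over scaled $\boldsymbol\rho$, plus $o(1)$. By Lemma 2 with $d=\eta/\kappa$, we may replace both functions by their means on the sphere of scaled radius $\eta$. The error is $O(\sqrt\eta)+o(1)$. These means converge weakly. Letting $\eta\to0$ gives the last term of $Q_\infty$.

The limit therefore solves the resolvent equation for $H_\infty$. So $H_\infty\mp i$ have dense ranges, and $H_\infty$ is essentially self-adjoint. The weak limit is unique by symmetry. The resolvents thus converge weakly, and hence strongly, to those of its closure.

*Step 4: eigenvalues.* By Lemma 1, $E_{\rm th}/\kappa^2\to\sigma$. Consider normalized eigenfunctions whose scaled energies lie in a compact subset of $(-\infty,\sigma)$. By Eq. (S16), no norm concentrates at $R=0$.

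None escapes to infinity either. Take the partition of Sec. C with $D=M/\kappa$. On the supports of $\chi_{1,2}$ we have $H\ge E_{\rm th}-o(\kappa^2)$, so Eq. (S9) gives $\|\chi_{1,2}\psi\|^2\le C/M^2$.

By the compactness in Sec. A, these eigenfunctions are precompact in $L^2$. Together with strong resolvent convergence, this shows that the spectrum of $H_\infty$ below $\sigma$ is discrete. It also shows that the scaled eigenvalues converge to it, with multiplicity.

*Step 5: labels.* Step 4 and Theorem 2 show that, at $\xi=\nu_x=\nu_y=0$, the negative spectrum of $H_\infty$ is $\{-e^{2\pi k/s}:k\in\mathbb Z\}$.

Fix a bounded convex set of scaled parameters containing the origin. If $m$ and $n-m$ are large enough, $-e^{\pi/s}\kappa_{n-m}^2$ is not in the spectrum of $H$ for any of these parameters. Otherwise we could take $m\to\infty$ and $n-m\to\infty$ and rescale by $\kappa_{n-m}$. The parameters would tend to zero, and Step 4 would put $-e^{\pi/s}$ in the spectrum just found.

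The levels are continuous in the parameters, so none crosses this energy. Thus $E_n$ is always the $(m+1)$th level above it. By Step 4, $E_n/\kappa_n^2$ converges to the $(m+1)$th eigenvalue of $H_\infty$ in $(-e^{(2m+1)\pi/s},\sigma)$, or to $\sigma$ if there are fewer. This defines $\mathcal E$.

The convergence holds along every convergent sequence of scaled parameters. It is therefore locally uniform, and $\mathcal E$ is continuous. ∎

### G. Bounds at resonance: proof of the Corollary

*Upper bound.* On rotation-invariant functions, $W$ has the same quadratic form as $\bar W=\bar\omega^2R^2/4$. As a trial space, take the rotation-invariant eigenfunctions of $H_*+\bar W$ up to level $n$. Add the finitely many bound states of $H_*$ with nonzero angular momentum and negative energy. The latter are fixed and decay exponentially, so they couple to the former only at order $\omega_y^2=O(\kappa_n^4)$. By the min–max principle, $E_n$ is at most the isotropic level plus $O(\kappa_n^4)$.

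Section F applies to the isotropic problem, where $\bar W$ itself prevents escape to infinity. Its limit operator has the solutions

$$u=z^{is/2}e^{-z/2}\,\mathsf U(\mathsf a,1+is,z)\,\Phi,\qquad z=\tfrac12\bar\nu R^2,\qquad\mathsf a=\tfrac12(1+is-\mathcal E_0/\bar\nu),$$

with $\mathsf U$ the Tricomi function. For small $z$, $u\approx2\operatorname{Re}[\Gamma(is)z^{-is/2}/\Gamma(\mathsf a)]\,\Phi$, whereas $K_{is}(R)\approx\operatorname{Re}[\Gamma(is)(R/2)^{-is}]$. So Eq. (S15) holds exactly when Eq. (8) holds modulo $\pi$.

The left side of Eq. (8) decreases strictly from $+\infty$ to $-\infty$ as $\mathcal E_0$ increases. By Stirling's formula, adding $m\pi$ to the right side gives a root asymptotic to $-e^{2\pi m/s}$ for large $m$. There are thus at least $m+1$ eigenvalues in $(-e^{(2m+1)\pi/s},\mathcal E_0]$. By Step 5, $\mathcal E\le\mathcal E_0$.

For $X=-\mathcal E_0/(2\bar\nu)\to\infty$, Stirling's series turns Eq. (8) into

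$$\ln X+\frac{1+s^2}{24X^2}+O(X^{-4})=-\ln(2\bar\nu).$$

Hence $\mathcal E_0=-1+(1+s^2)\bar\nu^2/6+O(\bar\nu^4)$.

*Lower bound.* Since $W\ge0$, we have $E_{n+1}\ge-\kappa_{n+1}^2$. So for weak squeezing $H_\infty$ has no spectrum between $\mathcal E$ and $-e^{-2\pi/s}$, and

$$(H_\infty-\mathcal E)(H_\infty+e^{-2\pi/s})\ge0.$$

Take the expectation value in the normalized state $u\propto K_{is}(R)\Phi$. This gives Temple's inequality,

$$\mathcal E\ge-1+\langle W\rangle-\frac{\langle W^2\rangle-\langle W\rangle^2}{1-e^{-2\pi/s}-\langle W\rangle}.$$

In this state $\langle R^2\rangle=\int R^3K_{is}^2\,dR\big/\int RK_{is}^2\,dR=\frac23(1+s^2)$. So $\langle W\rangle=(1+s^2)\bar\nu^2/6$, while $\langle W^2\rangle=O(\bar\nu^4)$. The two bounds agree up to $O(\bar\nu^4)$, which proves Eq. (9). ∎
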